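\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bounded composition operators and subexponential growth]{Bounded composition operators on spaces of smooth functions and subexponential growth of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33, Secondary 37C05, 37C40}
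\keywords{Composition operators, Koopman operators, Quasi-Banach spaces, Reproducing kernel Hilbert spaces, Lyapunov exponents, Entropy}

\begin{abstract}
We determine the smooth self-maps of a manifold that induce a bounded composition operator on some dense quasi-Banach space of smooth functions. They are the maps whose iterates have subexponentially growing derivatives between compact sets. On a compact manifold, a space separating points exists if and only if no invariant measure has a positive Lyapunov exponent. This completes a theorem of Ishikawa, which excludes expanding eigenvalues at periodic points under a hypothesis on jets. With no hypothesis on the space, we prove that exponential expansion produces a curve on which all functions of the space are polynomials, with a sharp bound on the degree, and that the space always generates a factor of zero entropy. For spaces of real analytic functions we find the optimal growth rates, and we classify the admissible circle diffeomorphisms.
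\end{abstract}

\maketitle

\section{Introduction}

This paper asks which smooth maps can act boundedly, by composition, on a quasi-Banach space of smooth functions. Ishikawa \cite{I23} found that boundedness imposes a stability condition at the periodic points of the map. We extend this condition to all orbits, and we show that the extended condition is also sufficient.

We first fix the setting. Let $X$ be a smooth manifold of dimension $d$ with a Riemannian metric, and let $\E(X)$ be the Fr\'echet space of smooth complex functions on $X$. Unless stated otherwise, $V$ denotes a quasi-Banach space continuously included in $\E(X)$, for instance a reproducing kernel Hilbert space (RKHS) with a smooth kernel. Let $f\colon X\to X$ be smooth. We say that $C_f$ is \emph{bounded on} $V$ if $C_fh:=h\circ f$ defines a bounded operator $V\to V$. Its spectral radius is $\rho(C_f):=\lim_n\|C_f^n\|^{1/n}$.

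On many concrete spaces, only affine maps give bounded operators \cite{CMS,IIS}. On a given RKHS, boundedness amounts to an inequality between two kernels. It is a standing hypothesis in the numerical analysis of Koopman operators; see \cite{CMPSW} for a recent account.

The result of \cite{I23} applies to general spaces. Let $\D_n(X)_p$ be the space of functionals $h\mapsto\sum_{|\alpha|\le n}a_\alpha\partial^\alpha h(p)$. Restriction to $V$ induces a map
\[
\kappa_p^n\colon \operatorname{Sym}^n(T_pX\otimes\C)\cong\D_n(X)_p/\D_{n-1}(X)_p\longrightarrow \big(\D_n(X)_p|_V\big)\big/\big(\D_{n-1}(X)_p|_V\big).
\]
According to \cite[Theorem 1.1]{I23}, if $C_f$ is bounded on $V$, $f^r(p)=p$, and
\begin{equation}\label{eq:jet}
\operatorname{Ker}\kappa_p^n\subset\operatorname{Ker}\operatorname{Sym}^n(\dd f^r_p)\quad\text{for infinitely many }n,
\end{equation}
then all eigenvalues of $\dd f_p^r$ have modulus at most $1$. The recent paper \cite{I26} extends this to weighted operators on spaces of holomorphic functions, under the same hypothesis and again at periodic points.

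Our first theorem needs neither periodic points nor \eqref{eq:jet}. For a nonempty compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$, put
\[
\lambda(\Lambda):=\lim_{n\to\infty}\frac1n\log\max_{x\in\Lambda}\|\dd f^n_x\|.
\]

\begin{theorem}\label{thm:curve}
Suppose that $\lambda(\Lambda)>0$. Then there is a smooth curve $c\colon\R\to X$, with $c(0)\in\Lambda$ and $c'(0)\ne0$, which has the following property. For every $V$ on which $C_f$ is bounded and every $h\in V$, the function $h\circ c$ is a polynomial, and
\[
\deg(h\circ c)\le\frac{\log^+\rho(C_f)}{\lambda(\Lambda)}.
\]
\end{theorem}

The bound is attained for $f(x)=e^\lambda x$ on $\R$, $\Lambda=\{0\}$, and the space of polynomials of degree at most $N$. Theorem \ref{thm:curve} contains Ishikawa's theorem (Corollary \ref{cor:periodic}). It has versions for weighted operators, for finite smoothness and for complex manifolds (Theorem \ref{thm:general}).

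A \emph{polynomial arc} of $V$ is a nonconstant smooth curve $c\colon[0,1]\to X$ such that the functions $h\circ c$, $h\in V$, are polynomials of bounded degree. Such arcs are exceptional: for example, the RKHS of a strictly positive definite kernel has none. We call $V$ \emph{immersive} if for each nonzero tangent vector $v$ there is $h\in V$ with $\dd h(v)\neq0$. We call $f$ \emph{subexponential} if for all compact sets $K,L$, each contained in a chart, every multi-index $\alpha$ and every $\varepsilon>0$, there is $C$ such that
\[
|\partial^\alpha f^n(x)|\le Ce^{\varepsilon n}\qquad\text{for all }n\ge0\text{ and }x\in K\cap f^{-n}(L).
\]
By the chain rule this does not depend on the charts. Our main result is the following characterization.

\begin{theorem}\label{thm:char}
For a smooth self-map $f$ of any manifold $X$, the following are equivalent.
\begin{enumerate}
\item $f$ is subexponential.
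\item $C_f$ is bounded on some immersive $V$ without polynomial arcs.
\item $C_f$ is bounded on some $V$ for which all the maps $\kappa_p^n$ are injective.
\item $C_f$ is bounded on some $V$ which is dense in $\E(X)$.
\end{enumerate}
In this case, for each $M>1$, the space in {\rm(4)} can be chosen to be an RKHS with $\|C_f\|\le M$.
\end{theorem}

We say that $f$ has \emph{bounded orbits} if $\bigcup_{n\geq0}f^n(K)$ is relatively compact for every compact $K$. This always holds on a compact manifold. For such maps, no hypothesis on derivatives of the elements of $V$ is needed.

\begin{corollary}\label{cor:compact}
If $f$ has bounded orbits, then {\rm(1)--(4)} are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{4}
\item $C_f$ is bounded on some $V$ which separates the points of $X$.
\item No ergodic invariant probability measure of $f$ has a positive Lyapunov exponent.
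\end{enumerate}
\end{corollary}

Periodic points cannot detect these conditions. The product of a hyperbolic toral automorphism and an irrational rotation has no periodic points, and it violates (6).

Without bounded orbits, (5) does not imply (6), as the linear example above shows. Nevertheless, $V$ can never observe chaotic motion. Let $\mathcal F_V$ be the $\sigma$-algebra generated by $V$. Let $\mathrm h_\mu(f,\mathcal F_V)$ be the supremum of the entropies $\mathrm h_\mu(f,\mathcal P)$ over finite partitions $\mathcal P\subset\mathcal F_V$.

\begin{theorem}\label{thm:entropy}
If $C_f$ is bounded on $V$, then $\mathrm h_\mu(f,\mathcal F_V)=0$ for every invariant Borel probability measure $\mu$. In particular, if $V$ separates points, then $f$ has zero topological entropy on every compact invariant set.
\end{theorem}

These results rest on one observation. The derivatives of $h\circ f^n$ of \emph{every} order are $O(\|C_f^n\|)$. Hence, on an exponentially small ball, $h\circ f^n$ is close to a polynomial whose degree does not depend on $n$.

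For real analytic functions the restriction is much stronger.

\begin{theorem}\label{thm:analytic}
Let $X$ be real analytic and let $f$ have bounded orbits. Suppose that $C_f$ is bounded on an immersive space $V$ of real analytic functions. Then $\|\dd f^n\|=O(n)$ uniformly on compact sets. If moreover $V$ is dense in $C(X)$, then $\|\dd f^n\|=o(n)$ uniformly on compact sets. Both rates are optimal, already on the two-dimensional torus.
\end{theorem}

\begin{theorem}\label{thm:circle}
Let $f$ be an orientation preserving real analytic diffeomorphism of the circle. Then $C_f$ is bounded on some space $V$ of real analytic functions containing a nonconstant function if and only if $f$ is analytically conjugate to a rotation.
\end{theorem}

We do not obtain a characterization for real analytic functions in higher dimension, or for holomorphic functions. In both categories, we show that condition (1) is not sufficient.

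The paper is organized as follows. Section \ref{sec:expansion} proves Theorems \ref{thm:curve} and \ref{thm:entropy}. Section \ref{sec:spaces} constructs invariant Hilbert spaces and proves Theorem \ref{thm:char} and Corollary \ref{cor:compact}. Section \ref{sec:analytic} proves Theorems \ref{thm:analytic} and \ref{thm:circle}, and ends with remarks on complex manifolds.

\section*{Basic notation}

Manifolds are Hausdorff, second countable and without boundary. We write $\T=\R/\mathbb Z$ and $\log^+=\max(\log,0)$. The spaces $C(X)$ and $C^s(X)$ carry the topology of locally uniform convergence of all available derivatives, and $C^\infty(X)=\E(X)$. If $X$ is complex, $\A(X)\subset\E(X)$ is the space of holomorphic functions. We put $\|h\|_L:=\sup_L|h|$. The dual $V'$ is a Banach space. The letter $C$ denotes constants which may change from line to line, and which never depend on the number of iterations.

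\section{Boundedness of composition operators and expansion of dynamical systems}\label{sec:expansion}

In this section we allow $V$ to be continuously included in $C^s(X)$, where $s\in\{1,2,\dots,\infty\}$. Let $T$ be a bounded operator on $V$, and let $K$ be a compact subset of a chart. Continuity of the inclusion gives
\begin{equation}\label{eq:basic}
\|\partial^\alpha(T^nh)\|_K\le C_{K,\alpha}\|T^n\|\,\|h\|_V\qquad(|\alpha|\le s).
\end{equation}
We will combine this estimate with the following fact.

\begin{lemma}\label{lem:poly}
Let $g_n$ be uniformly bounded $C^k$ functions on a compact interval, or holomorphic functions on a closed disc. If $g_n^{(k)}\to0$ uniformly, then a subsequence converges uniformly to a polynomial of degree less than $k$.
\end{lemma}

\begin{proof}
By Taylor's formula, $g_n=P_n+o(1)$ uniformly, with $\deg P_n<k$. The $P_n$ form a bounded sequence in a finite-dimensional space.
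\end{proof}

\subsection{A curve of maximal expansion}\label{sub:curve}

Let $\K=\R$. If $X$ is complex and $f$ is holomorphic, we may instead take $\K=\C$, holomorphic charts, and $d=\dim_\C X$.

Let $\Lambda$ be compact with $f(\Lambda)\subset\Lambda$. By translating finitely many charts, we obtain a ball $B\subset\K^d$ around $0$ and parametrizations $\psi_x\colon B\to X$ with $\psi_x(0)=x$, for $x\in\Lambda$. We choose them with images in fixed compact subsets of these charts. Then the Euclidean and Riemannian norms are uniformly equivalent. The maps
\[
f_{[x]}:=\psi_{f(x)}^{-1}\circ f\circ\psi_x
\]
are defined on a fixed smaller ball $B'$, where their derivatives of each order are bounded uniformly in $x$.

Assume now that $\lambda:=\lambda(\Lambda)>0$. We imitate Poincar\'e's parametrization of an unstable curve at a fixed point \cite{Poi}. The fixed point is replaced by a backward orbit, which we select as in the lemma of Pliss \cite{Pli}.

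\begin{lemma}\label{lem:orbit}
There are $x_n\in\Lambda$ and $v_n\in T_{x_n}X$, $n\ge0$, such that
\[
f(x_{n+1})=x_n,\qquad \dd f(v_{n+1})=v_n,\qquad |v_0|=1,\qquad |v_n|\le e^{-\lambda n}.
\]
\end{lemma}

\begin{proof}
Fix $i\ge1$ and put $\chi=\lambda-1/i$. The sequence $a_n:=e^{-\chi n}\max_\Lambda\|\dd f^n\|$ is unbounded. So there is $m\ge i$ with $a_m\ge a_j$ for all $j\le m$. Choose a unit tangent vector $v$ over $\Lambda$ with $|\dd f^mv|=e^{\chi m}a_m$, and put
\[
v_n^{(i)}:=\dd f^{m-n}v/|\dd f^mv|\qquad(0\le n\le m).
\]
Then $|v_0^{(i)}|=1$ and $|v_n^{(i)}|\le e^{-\chi n}a_{m-n}/a_m\le e^{-\chi n}$. Let $i\to\infty$ along a diagonal subsequence.
\end{proof}

We regard $v_n$ as a vector of $\K^d$ by means of $\psi_{x_n}$. For $t\in\K$ and $j\le n$, we set
\[
\gamma_n(t):=\psi_{x_n}(tv_n),\qquad z_{j,n}:=\psi_{x_j}^{-1}\circ f^{n-j}\circ\gamma_n .
\]

\begin{lemma}\label{lem:bounds}
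For every $R>0$ there are $j_0$ and constants $C_k$ with the following property. For $j_0\le j\le n$, the map $z_{j,n}$ is defined on $\{|t|\le R\}$, takes values in $\frac12B'$, and satisfies
\[
|z_{j,n}|\le C_0e^{-\lambda j},\qquad |z_{j,n}^{(k)}|\le C_ke^{-k\lambda j}\quad(k\ge1).
\]
\end{lemma}

\begin{proof}
Write $f_{[x_{i+1}]}(z)=A_iz+Q_i(z)$, where $A_i$ is linear, $|Q_i(z)|\le C|z|^2$ and $\|\dd Q_i(z)\|\le C|z|$. Put $A_{j,i}:=A_j\cdots A_{i-1}$, with $A_{j,j}=I$. The definition of $\lambda$ gives $\|A_{j,i}\|\le Ce^{3\lambda(i-j)/2}$. Fix $n$ and write $z_j=z_{j,n}$. As long as $z_{j+1},\dots,z_n$ take values in $B'$, we have
\begin{equation}\label{eq:duhamel}
z_j(t)=tv_j+\sum_{i=j}^{n-1}A_{j,i}\,Q_i(z_{i+1}(t)).
\end{equation}

Choose $b$ with $|v_j|\le be^{-\lambda j}$ in the Euclidean norm. Suppose that $|z_i|\le2bRe^{-\lambda i}$ for $j<i\le n$. Then the sum in \eqref{eq:duhamel} is at most
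\[
CR^2\sum_{i\ge j}e^{3\lambda(i-j)/2}e^{-2\lambda i}\le CR^2e^{-2\lambda j}.
\]
If $j_0$ is large, this is at most $bRe^{-\lambda j}$ for $j\geq j_0$, and the ball of radius $2bRe^{-\lambda j_0}$ lies in $\frac12B'$. Downward induction on $j$ proves the first estimate.

We prove the second estimate by induction on $k$. The chain rule gives
\[
(Q_i\circ z_{i+1})^{(k)}=\dd Q_i(z_{i+1})\,z_{i+1}^{(k)}+E_{i,k}.
\]
Here $E_{i,1}=0$. For $k\ge2$, $E_{i,k}$ is a sum of terms $\dd^lQ_i(z_{i+1})\big(z_{i+1}^{(k_1)},\dots,z_{i+1}^{(k_l)}\big)$ with $l\ge2$, $k_1,\dots,k_l\geq1$ and $k_1+\dots+k_l=k$. Thus $|E_{i,k}|\le C_k'e^{-k\lambda i}$ by the induction hypothesis. Let $m_k$ be the maximum of $e^{k\lambda j}|z_j^{(k)}(t)|$ over $j_0\le j\le n$ and $|t|\le R$. Differentiating \eqref{eq:duhamel}, we obtain
\[
m_k\le C_k''+CRe^{-\lambda j_0}m_k\sum_{l\ge0}e^{(1/2-k)\lambda l}.
\]
The constant $C$ is independent of $k$, and the series is largest for $k=1$. So one large $j_0$ makes the last term at most $m_k/2$ for all $k$. Hence $m_k\le2C_k''$.
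\end{proof}

Put $c_n:=f^n\circ\gamma_n$. On $\{|t|\le R\}$ we have $c_n=f^{j_0}\circ\psi_{x_{j_0}}\circ z_{j_0,n}$. By Lemma \ref{lem:bounds} and the Arzel\`a--Ascoli theorem, a subsequence of $(c_n)$ converges locally uniformly, with all derivatives, to a map
\begin{equation}\label{eq:c}
c\colon\K\to X,\qquad c(0)=x_0,\quad c'(0)=v_0.
\end{equation}
This map is smooth, and it is holomorphic if $\K=\C$. Its construction involves only $f$ and $\Lambda$. Theorem \ref{thm:curve} is the case $\K=\R$, $u=1$, $s=\infty$ of the following statement.

\begin{theorem}\label{thm:general}
Let $u\in\E(X)$ satisfy $m:=\min_\Lambda|u|>0$. Suppose that $Th:=u\cdot(h\circ f)$ is bounded on $V\subset C^s(X)$, and that
\[
N:=\big\lfloor\lambda^{-1}\log^+(\rho(T)/m)\big\rfloor<s.
\]
If $\K=\C$, suppose also that $u\in\A(X)$ and $V\subset\A(X)$. Then there is a continuous function $w$ on $\K$ with $w(0)=1$ such that $w\cdot(h\circ c)$ is a polynomial of degree at most $N$ for all $h\in V$. The function $w$ is entire if $\K=\C$, and $w=1$ if $u=1$.
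\end{theorem}

\begin{proof}
Put $w_n:=\prod_{j=1}^n(u\circ f^{n-j}\circ\gamma_n)/u(x_j)$, and work on $\{|t|\le R\}$. By Lemma \ref{lem:bounds}, the factor with index $j\ge j_0$ is $1+O(e^{-\lambda j})$ in the $C^1$ norm, and the other factors are bounded in this norm. So along a further subsequence, $w_n$ converges locally uniformly on $\K$ to a function $w$ with $w(0)=1$. For $h\in V$ we have
\[
w_n(t)\,h(c_n(t))=\frac{(T^nh)(\psi_{x_n}(tv_n))}{u(x_1)\cdots u(x_n)} .
\]
By \eqref{eq:basic}, the derivative of order $N+1$ of the right side is $O\big(\|T^n\|m^{-n}e^{-(N+1)\lambda n}\big)$. This tends to $0$, because $(N+1)\lambda>\log^+(\rho(T)/m)$. The left side tends to $w\cdot(h\circ c)$, and Lemma \ref{lem:poly} applies.
\end{proof}

\subsection{Jets, periodic points and unstable sets}

In this subsection $s=\infty$. Let $c$ be a smooth curve along which all elements of $V$ are polynomials of degree at most $N$. The functional $h\mapsto(h\circ c)^{(n)}(t)$ belongs to $\D_n(X)_{c(t)}$, and its class in the symmetric power is $c'(t)^n$. It vanishes on $V$ if $n>N$. Therefore
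\begin{equation}\label{eq:kernel}
c'(t)^n\in\operatorname{Ker}\kappa^n_{c(t)}\qquad(n>N).
\end{equation}

\begin{corollary}\label{cor:periodic}
Let $C_f$ be bounded on $V$, let $f^r(p)=p$, and suppose that $\dd f^r_p$ has spectral radius $a>1$. Then the inclusion in \eqref{eq:jet} fails for every $n>r\log^+\rho(C_f)/\log a$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:curve} to $f^r$ and $\Lambda=\{p\}$. By Lemma \ref{lem:orbit}, the nonzero vector $v_0=c'(0)$ lies in the image of every power of $\dd f_p^r$. Hence $\dd f_p^rv_0\neq0$, and $\operatorname{Sym}^n(\dd f^r_p)v_0^n\ne0$. Now use \eqref{eq:kernel}.
\end{proof}

With $\K=\C$ and the functional $h\mapsto(w\cdot(h\circ c))^{(n)}(0)$, the same argument gives the assertion on bounded operators in \cite[Theorem 1.3]{I26}.

\begin{lemma}\label{lem:noarc}
The space $V$ has no polynomial arc in each of the following cases:
\begin{enumerate}
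\item the evaluations at distinct points are linearly independent on $V$;
\item for all but countably many $p$, the map $\kappa_p^n$ is injective for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $V$ to a polynomial arc is finite-dimensional, which contradicts (1). A polynomial arc contains uncountably many points $c(t)$ with $c'(t)\ne0$, so \eqref{eq:kernel} contradicts (2).
\end{proof}

The space $V$ is in fact finite-dimensional on whole unstable sets. The next statement applies, for example, to the unstable manifold of a periodic point, with $\chi$ less than its smallest positive exponent.

\begin{proposition}
Let $C_f$ be bounded on $V$, let $\chi>0$, and let $(x_n)$ be a sequence in $X$ with a convergent subsequence. Let $W$ be the set of points $y$ having preimages $y_n\in f^{-n}(y)$ with $\operatorname{dist}(y_n,x_n)=O(e^{-\chi n})$. Then
\[
\dim V|_W\le\binom{N+d}{d},\qquad N:=\big\lfloor\chi^{-1}\log^+\rho(C_f)\big\rfloor.
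\]
\end{proposition}

\begin{proof}
Work along the subsequence, in a chart around its limit. Let $P_{h,n}$ be the Taylor polynomial of degree $N$ of $h\circ f^n$ at $x_n$. For $y\in W$, \eqref{eq:basic} gives $h(y)-P_{h,n}(y_n)=O(\|C_f^n\|e^{-(N+1)\chi n})\to0$. Thus every finite matrix $(h_a(y^b))_{a,b}$ with $h_a\in V$ and $y^b\in W$ is a limit of matrices of rank at most $\binom{N+d}{d}$.
\end{proof}

\subsection{Entropy}

We prove Theorem \ref{thm:entropy} in a quantitative form. The use of Taylor approximation to bound entropy goes back to Yomdin \cite{Yom}. For the standard facts on entropy, see \cite{Wal}.

\begin{proposition}\label{prop:entropy}
If $C_f$ is bounded on $V\subset C^s(X)$, then every invariant Borel probability measure $\mu$ satisfies
\[
\mathrm h_\mu(f,\mathcal F_V)\le\frac ds\log^+\rho(C_f).
\]
\end{proposition}

\begin{proof}
Fix an integer $k$ with $1\le k\le s$, and fix $M>\max(1,\rho(C_f))$. Let $g_1,\dots,g_m$ be real parts of elements of $V$, and let $a_i\in\R$ satisfy $\mu(g_i=a_i)=0$. Let $\mathcal P$ be the partition generated by the sets $\{g_i>a_i\}$. Sets of this type generate $\mathcal F_V$. So every finite partition in $\mathcal F_V$ is approximated in measure by partitions coarser than such a $\mathcal P$. It therefore suffices to prove $\mathrm h_\mu(f,\mathcal P)\le(d/k)\log M$.

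Given $0<\eta<1/4$, choose a compact set $K$ and $\delta>0$ such that $\mu(X\setminus K)<\eta$ and $\mu(|g_i-a_i|\le\delta)<\eta$ for all $i$. Cover $K$ by finitely many closed coordinate cubes. By \eqref{eq:basic}, the derivatives of order $k$ of $g_i\circ f^j$, $0\le j<n$, are at most $CM^n$ on these cubes. Subdivide them into cubes whose side is a small multiple of $M^{-n/k}$. We obtain a Borel partition of $K$ into at most $CM^{nd/k}$ cells. On each cell, each $g_i\circ f^j$ is within $\delta$ of a real polynomial $P_{ij}$ of degree less than $k$.

Let $\xi_{ij}$ be the indicator function of $\{g_i\circ f^j>a_i\}$. Let $\xi_{ij}'$ be the indicator function of $\{P_{ij}>a_i\}$ on each cell, and let it be $0$ outside $K$. By invariance of $\mu$,
\[
\mu(\xi_{ij}\neq\xi_{ij}')\le\mu(X\setminus K)+\mu(|g_i\circ f^j-a_i|\le\delta)<2\eta.
\]
On a cell, $P_{ij}-a_i$ is a linear function of the vector of the $D=\binom{k-1+d}{d}$ monomials of degree less than $k$. A family of $mn$ open half-spaces in $\R^D$ has at most $\sum_{l\le D}\binom{mn}{l}\le(mn+1)^D$ membership patterns. So the vector $\xi'=(\xi'_{ij})$ takes at most $1+CM^{nd/k}(mn+1)^D$ values.

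The vector $\xi$ is determined by $\xi'$ and the $mn$ events $\{\xi_{ij}\ne\xi_{ij}'\}$. With $\beta(t):=-t\log t-(1-t)\log(1-t)$, we get
\[
\mathrm H_\mu\Big(\bigvee_{j<n}f^{-j}\mathcal P\Big)\le\log\big(1+CM^{nd/k}(mn+1)^D\big)+mn\,\beta(2\eta).
\]
Divide by $n$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The first assertion is Proposition \ref{prop:entropy} with $s=\infty$. If $V$ separates points, then so does a countable subset of $V$, by the Lindel\"of property. Hence $\mathcal F_V$ is the Borel $\sigma$-algebra, and the variational principle gives the second assertion.
\end{proof}

\begin{remark}
Let $s<\infty$. If $V\subset C^s(X)$ has no polynomial arc and $\lambda(\Lambda)>0$, then Theorem \ref{thm:general} gives $\rho(C_f)\ge e^{s\lambda(\Lambda)}$. This bound and Proposition \ref{prop:entropy} are both equalities for $f(x)=2x$ on $\T^d$ with Lebesgue measure and $V=C^s(\T^d)$, where $\rho(C_f)=2^s$.
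\end{remark}

\section{Function spaces preserved by a subexponential map}\label{sec:spaces}

From now on $V\subset\E(X)$. We first construct invariant spaces, and then prove the characterizations.

\subsection{A construction of reproducing kernel Hilbert spaces}

The following construction realizes $C_f$ as a quotient of a multiple of a shift, in the spirit of Rota's model \cite{Rota}.

\begin{lemma}\label{lem:construct}
Let $E$ be a Fr\'echet space continuously included in $\E(X)$, and let $0<M_0<M$. Let $\varphi_1,\varphi_2,\ldots\in E$. Suppose that $\{M_0^{-n}\varphi_j\circ f^n\}_{n\ge0}$ is a bounded subset of $E$ for each $j$. Then there is an RKHS $H$, continuously included in $E$ and containing all $\varphi_j$, on which $\|C_f\|\le M$.
\end{lemma}

\begin{proof}
Let $p_1\le p_2\le\cdots$ be seminorms defining the topology of $E$. Choose $a_j>0$ such that $a_jp_j(\varphi_j\circ f^n)\le2^{-j}M_0^n$ for all $n$. Put $e_{j,n}:=a_jM^{-n}\varphi_j\circ f^n$. Then $\sum_{j,n}p_k(e_{j,n})<\infty$ for every $k$. Hence
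\[
J\colon\ell^2\to E,\qquad J\xi:=\sum_{j,n}\xi_{j,n}e_{j,n},
\]
is continuous. Let $H$ be its image, with the Hilbert norm of $\ell^2/\operatorname{Ker}J$. Since $e_{j,n}\circ f=Me_{j,n+1}$, we have $(J\xi)\circ f=MJ(S\xi)$, where $S$ is the isometric shift in the index $n$. Thus $\|C_f\|\le M$ on $H$.
\end{proof}

\subsection{Arbitrary manifolds}

The necessity of condition (1) is proved by rescaling, as in Zalcman's lemma \cite{Zal}. We have no control of an orbit between its two endpoints, so the compactness must come from $V$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
(1)$\Rightarrow$(4). Choose smooth functions $\varphi_j$, each compactly supported in a chart, which span a dense subspace of $\E(X)$. All derivatives of $\varphi_j\circ f^n$ vanish outside $f^{-n}(\operatorname{supp}\varphi_j)$. By (1) and the chain rule, $\{M_0^{-n}\varphi_j\circ f^n\}_n$ is bounded in $\E(X)$ for every $M_0>1$. Lemma \ref{lem:construct} gives (4), and also the last assertion of the theorem.

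(4)$\Rightarrow$(3). If $V$ is dense, then restriction to $V$ is injective on each $\D_n(X)_p$.

(3)$\Rightarrow$(2). Injectivity of the maps $\kappa_p^1$ makes $V$ immersive, and Lemma \ref{lem:noarc} excludes polynomial arcs.

(2)$\Rightarrow$(1). Since $V$ is immersive, every point has a local coordinate $\phi=(\phi_1,\dots,\phi_d)$ whose components are real parts of elements of $V$. We call it a $V$-coordinate. Let $K,L$ be compact subsets of charts, let $L'$ be a compact neighborhood of $L$, and let $\varepsilon>0$. Balls and segments near $K$ are taken in the chart containing $K$. We claim that, for all large $n$,
\begin{equation}\label{eq:stay}
f^n\big(B(x,e^{-\varepsilon n})\big)\subset L'\qquad\text{for all }x\in K\cap f^{-n}(L).
\end{equation}

Suppose not. Then there are $n_i\to\infty$, $x_i\in K$ and $y_i$ such that
\[
|y_i-x_i|\le e^{-\varepsilon n_i},\qquad f^{n_i}(x_i)\to p\in L,\qquad f^{n_i}(y_i)\notin L'.
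\]
Let $\Delta\subset L'$ be a closed ball centered at $p$ for a $V$-coordinate $\phi$. For large $i$, replace $y_i$ by the first point of the segment from $x_i$ to $y_i$ whose image under $f^{n_i}$ lies on $\partial\Delta$. Then the curves
\[
c_i(t):=f^{n_i}\big(x_i+t(y_i-x_i)\big),\qquad0\le t\le1,
\]
lie in $\Delta$ and end on $\partial\Delta$. Take $k$ with $k\varepsilon>\log^+\rho(C_f)$. By \eqref{eq:basic}, for each $h\in V$,
\[
|(h\circ c_i)^{(k)}|\le C\|C_f^{n_i}\|e^{-k\varepsilon n_i}\|h\|_V\longrightarrow0 .
\]
By Lemma \ref{lem:poly}, a subsequence of $\phi\circ c_i$ converges uniformly to a polynomial map $P\colon[0,1]\to\phi(\Delta)$. Then $c:=\phi^{-1}\circ P$ is a smooth curve from $p$ to $\partial\Delta$, and $c_i\to c$ uniformly along this subsequence. By Lemma \ref{lem:poly} again, $h\circ c$ is a polynomial of degree less than $k$ for every $h\in V$. So $c$ is a polynomial arc, contrary to (2). This proves \eqref{eq:stay}.

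Now fix $h\in V$ and a multi-index $\alpha$. Take $k\ge|\alpha|$ with $k\varepsilon>\log^+\rho(C_f)$. For large $n$ and $x\in K\cap f^{-n}(L)$, consider $g(y):=h(f^n(x+e^{-\varepsilon n}y))$ on the unit ball. By \eqref{eq:stay}, $|g|\le\|h\|_{L'}$. By \eqref{eq:basic}, the derivatives of $g$ of order $k$ are bounded independently of $n$ and $x$. So the Taylor polynomial of $g$ of degree $k-1$ at $0$ is uniformly bounded on the unit ball, and hence so are its coefficients. Therefore
\[
|\partial^\alpha(h\circ f^n)(x)|\le Ce^{|\alpha|\varepsilon n}\qquad(x\in K\cap f^{-n}(L)).
\]
After enlarging $C$, this holds for all $n$. Cover $L$ by finitely many closed balls of $V$-coordinates, and apply the estimate to the elements of $V$ that define them. Since $\varepsilon$ is arbitrary, the chain rule gives (1).
\end{proof}

\subsection{Maps with bounded orbits}

Here the first derivative controls all the others. This principle is familiar in the rigidity theory of group actions \cite{FM}, and we include its short proof.

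\begin{proof}[Proof of Corollary \ref{cor:compact}]
Consider the condition
\begin{equation}\label{eq:star}
\lambda(\Lambda)\le0\quad\text{for every nonempty compact $\Lambda$ with $f(\Lambda)\subset\Lambda$}.
\end{equation}
Clearly (4) implies (5). We show that (5) implies \eqref{eq:star}, that \eqref{eq:star} implies (1), and that \eqref{eq:star} is equivalent to (6).

Suppose that $\lambda(\Lambda)>0$. The curve \eqref{eq:c} is a limit of the curves $f^n\circ\gamma_n$. So it lies in the closure of the forward orbit of a compact neighborhood of $\Lambda$, and this closure is compact. For $h\in V$, the polynomial $h\circ c$ is thus bounded on $\R$, and hence constant. Since $c'(0)\ne0$, $V$ does not separate points. Thus (5) implies \eqref{eq:star}.

Assume \eqref{eq:star}. Let $\Lambda$ be the closure of the forward orbit of a nonempty compact set $K$, and use the charts of Subsection \ref{sub:curve}. For $x\in\Lambda$, let $F_{n,x}$ be the germ at $0$ of $\psi_{f^n(x)}^{-1}\circ f^n\circ\psi_x$. We claim that $\dd^kF_{n,x}(0)=O(e^{\varepsilon n})$ for every $\varepsilon>0$, uniformly in $x$. For $k=1$ this is \eqref{eq:star}. For $k\ge2$, the chain rule gives
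\[
\dd^kF_{n+1,x}(0)=\dd f_{[f^n(x)]}(0)\,\dd^kF_{n,x}(0)+E_n .
\]
Here $E_n$ is a polynomial of degree at most $k$, with bounded coefficients, in the derivatives of $F_{n,x}$ at $0$ of order less than $k$. Hence
\[
\dd^kF_{n,x}(0)=\sum_{j<n}\dd F_{n-1-j,\,f^{j+1}(x)}(0)\,E_j,
\]
and the claim follows by induction on $k$. This proves (1).

Finally, every ergodic probability measure is carried by a compact forward invariant set, namely the closure of the forward orbit of any compact set of positive measure. We use Schreiber's theorem \cite{Sch}: if $(a_n)$ is a subadditive sequence of continuous functions over a continuous self-map of a compact metric space, then
\[
\lim_n\frac1n\max a_n=\sup_{\mu\text{ ergodic}}\ \lim_n\frac1n\int a_n\,\dd\mu.
\]
Applied to $a_n=\log^+\|\dd f^n\|$ on $\Lambda$, it shows that \eqref{eq:star} is equivalent to (6).
\end{proof}

\section{Bounded composition operators for real analytic and complex manifolds}\label{sec:analytic}

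For analytic functions we can let the degree of the Taylor polynomial grow with $n$, and approximate on a ball of fixed size. We treat growth rates first, then the circle, and finally complex manifolds.

\subsection{Growth of derivatives}

\begin{lemma}\label{lem:baire}
Let $V$ consist of real analytic functions, and let $K$ be a compact subset of an analytic chart. Then there is $R\geq1$ such that $\|\partial^\alpha h\|_K\le R^{|\alpha|+1}|\alpha|!\,\|h\|_V$ for all $h\in V$ and all $\alpha$.
\end{lemma}

\begin{proof}
For $m\geq1$, let $V_m$ be the set of $h\in V$ with $\|\partial^\alpha h\|_K\le m^{|\alpha|+1}|\alpha|!$ for all $\alpha$. These sets are closed, convex and symmetric, and they cover $V$. By Baire's theorem, one of them has an interior point, and hence contains a neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $K_0\subsetneq K_1\subsetneq K_2$ be concentric closed balls in an analytic chart. It suffices to prove the estimates on $K_0$. Let $L$ be the closure of the forward orbit of $K_2$. Let $R$ be given by Lemma \ref{lem:baire} for $K_2$, and put $M:=\max(1,\|C_f\|)$. Fix $\delta>0$ with $\delta\le\operatorname{dist}(K_1,\partial K_2)$ and $dRM\delta\le1/2$.

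Let $h\in V$, $x\in K_1$ and $n\ge3$, and let $v\in\R^d$ be a unit vector. Put $g(t):=h(f^n(x+tv))$ for $|t|\le\delta$. Then $|g^{(n)}|\le R(dRM)^nn!\,\|h\|_V$. So the Taylor polynomial $P$ of $g$ of degree $n-1$ at $0$ satisfies
\[
\|P\|_{[-\delta,\delta]}\le\|h\|_L+2^{-n}R\|h\|_V.
\]
Bernstein's inequality \cite{BE} states that $|P'(t)|\le n(\delta^2-t^2)^{-1/2}\|P\|_{[-\delta,\delta]}$ for polynomials of degree at most $n$. Apply it to $P$, and then to $P'$ on $[-\delta/2,\delta/2]$. We obtain
\begin{equation}\label{eq:bernstein}
|\partial_v^l(h\circ f^n)(x)|\le(2n/\delta)^l\big(\|h\|_L+2^{-n}R\|h\|_V\big)\qquad(l=1,2).
\end{equation}
Since $V$ is immersive, there are $h_1,\dots,h_m\in V$ such that $|\xi|\le\sum_j|\dd h_j(\xi)|$ for all tangent vectors $\xi$ over $L$. Thus \eqref{eq:bernstein} gives $\|\dd f^n\|=O(n)$ on $K_1$.

Suppose now that $\|\dd f^n\|$ is not $o(n)$ uniformly on $K_0$. Then there are $h_0\in V$, $\varepsilon>0$, $n_i\to\infty$, $x_i\in K_0$ and unit vectors $v_i$ with $|\partial_{v_i}(h_0\circ f^{n_i})(x_i)|\ge\varepsilon n_i$. Put
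\[
c_i(t):=f^{n_i}\Big(x_i+\frac{\delta t}{2n_i}v_i\Big),\qquad0\le t\le1.
\]
By \eqref{eq:bernstein}, for each $h\in V$ the first two derivatives of $h\circ c_i$ are bounded by $\|h\|_L+o(1)$. Also $|(h_0\circ c_i)'(0)|\ge\varepsilon\delta/2$. So there is a fixed $\tau\in(0,1]$ with $|h_0(c_i(\tau))-h_0(c_i(0))|\ge\tau\varepsilon\delta/4$ for all large $i$. Along a subsequence, $c_i(0)\to p$ and $c_i(\tau)\to q$, where $p\neq q$ lie in $L$. The bound on first derivatives gives
\[
|h(p)-h(q)|\le\|h\|_L\qquad(h\in V).
\]
This fails for a continuous function with $h(p)=1$, $h(q)=-1$ and $|h|\le1$. Hence $V$ is not dense in $C(X)$.

It remains to prove optimality. Let $E$ be the Banach space of functions on $\T^2$ that extend to bounded holomorphic functions on $\{|\operatorname{Im}x|,|\operatorname{Im}y|<1\}$. Put $e_{a,b}:=e^{2\pi i(ax+by)}$.

For $f(x,y)=(x,x+y)$, we have $e_{1,0}\circ f^n=e_{1,0}$ and $\|e_{0,1}\circ f^n\|_E=e^{2\pi(n+1)}$. Lemma \ref{lem:construct} gives a space $H\subset E$ containing $e_{1,0}$ and $e_{0,1}$ on which $C_f$ is bounded. This space is immersive, and $\|\dd f^n\|\ge n$.

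For the second rate, let $\varepsilon_n>0$ be any sequence tending to $0$. We use a skew product of the kind studied in \cite{Fur}. Put $q_1=1$ and $n_0=0$. Given $q_j$, put $b_j:=e^{-q_j^2}$, choose $n_j>n_{j-1}$ with $\varepsilon_{n_j}\le b_j$, and put $q_{j+1}:=12n_jq_j$. Define
\begin{equation}\label{eq:skew}
\theta:=\sum_j\frac1{q_j},\qquad\varphi(x):=\sum_jb_j\cos2\pi q_jx,\qquad f(x,y):=(x+\theta,\,y+\varphi(x)).
\end{equation}
The fractional part of $q_j\theta$ lies in $(0,1/(6n_j))$, so $\theta$ is irrational. We have $f^n(x,y)=(x+n\theta,y+S_n(x))$ with $S_n(x):=\sum_{l<n}\varphi(x+l\theta)$. The Fourier coefficients of $S_n$ at $\pm q_j$ have modulus
\[
\frac{b_j}2\Big|\sum_{l<n}e^{2\pi ilq_j\theta}\Big| .
\]
This is at most $nb_j/2$, and it is $o(n)$ for fixed $j$. By dominated convergence, $S_n=o(n)$ uniformly on $\{|\operatorname{Im}x|\le1\}$. Hence $\|e_{a,b}\circ f^n\|_E\le e^{o(n)}$. Lemma \ref{lem:construct} gives a space $H\subset E$ containing all trigonometric polynomials on which $C_f$ is bounded. For $n=n_j$, every term of the exponential sum has real part at least $1/2$, so the coefficient has modulus at least $n_jb_j/4$. Therefore
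\[
\max\|\dd f^{n_j}\|\ge\max|S_{n_j}'|\ge2\pi q_j\cdot n_jb_j/4\ge n_j\varepsilon_{n_j}.
\]
So $o(n)$ cannot be replaced by any prescribed sublinear rate.
\end{proof}

\subsection{One-dimensional case}

Every smooth circle diffeomorphism with irrational rotation number has Lyapunov exponent zero. By Corollary \ref{cor:compact}, it acts boundedly on a dense RKHS of smooth functions. On the other hand, some analytic diffeomorphisms with irrational rotation number are not analytically conjugate to a rotation \cite{Arn}. Theorem \ref{thm:circle} therefore shows that Theorem \ref{thm:char} has no literal analytic counterpart.

We use \cite[Theorem 1.2]{I23}: if an entire map induces a bounded composition operator on a quasi-Banach space which is continuously included in $\A(\C)$ and contains a nonconstant function, then the map is affine.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Rotations act isometrically on the bounded holomorphic functions on an annulus $\{|\operatorname{Im}z|<1\}/\mathbb Z$. Transporting this space by the conjugacy proves the ``if'' part.

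Conversely, let $V$ be as in the statement. By Lemma \ref{lem:baire}, all $h\in V$ extend holomorphically to one annulus $A=\{|\operatorname{Im}z|<\delta\}/\mathbb Z$, with $\|h\|_A\le C\|h\|_V$. Thus $\Phi(z)(h):=h(z)$ defines a nonconstant holomorphic map $\Phi\colon A\to V'$. The dual operator $C_f'$ satisfies $C_f'\circ\Phi=\Phi\circ f$ near $\T$.

\emph{Step 1: extension of $f$ to a Riemann surface.} We use the classical analytic configuration of a curve \cite{Weyl}, and check that it makes sense in $V'$. Let $\gamma\colon(\C,0)\to V'$ be a nonconstant holomorphic germ. After a change of parameter, $\ell(\gamma(t)-\gamma(0))=t^m$ for some bounded functional $\ell$. Let $k$ be the greatest common divisor of the exponents occurring in the Taylor series of $\gamma-\gamma(0)$, and write $\gamma(t)=\beta(t^k)$. The germ $\beta$ is injective. Indeed, $\beta(t')=\beta(t)$ forces $t'=\zeta t$ with $\zeta^{m/k}=1$, and $\beta(\zeta t)-\beta(t)\not\equiv0$ for $\zeta\ne1$.

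Suppose that two injective germs satisfy $\beta(t_i)=\tilde\beta(\tilde t_i)$ for nonzero $t_i,\tilde t_i\to0$. Normalize both by the same $\ell$, with exponents $m$ and $\tilde m$. Then $t_i^m=\tilde t_i^{\tilde m}$, and the identity theorem gives $\beta(\tau^{\tilde m})\equiv\tilde\beta(\zeta\tau^m)$ for a root of unity $\zeta$. Injectivity forces $m=\tilde m$. So the two germs differ by a change of parameter.

Consequently, the classes $[\beta]$ of injective germs modulo change of parameter form a Hausdorff space, with holomorphic charts $t\mapsto[\beta(t+\cdot)]$. It carries the holomorphic map $e([\beta]):=\beta(0)$. A nonconstant holomorphic map from a connected Riemann surface to $V'$ has a holomorphic lift through $e$, which assigns to each point the class of the injective factor of its germ. Lifting commutes with composition on the right by nonconstant holomorphic maps.

Let $\sigma$ be the lift of $\Phi$, and let the Riemann surface $S$ be the component containing $\sigma(A)$. The map $C_f'\circ e$ is nonconstant on $S$, since $C_f'\circ e\circ\sigma=\Phi\circ f$ near $\T$. Its lift $F$ satisfies
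\[
e\circ F=C_f'\circ e\quad\text{on }S,\qquad F\circ\sigma=\sigma\circ f\quad\text{near }\T.
\]
In particular $F(S)\subset S$.

\emph{Step 2: $F$ is $1$-Lipschitz for a conformal metric on $S$.} The surface $S$ is not compact, because $e$ is nonconstant. If $S$ is hyperbolic, we use the Schwarz--Pick lemma. Otherwise there is a covering $\varpi\colon\C\to S$, and $F$ lifts to an entire map $\tilde F$. The map $h\mapsto e(\varpi(\cdot))(h)$ is a continuous injection $V\to\A(\C)$ which carries $C_f$ to $C_{\tilde F}$. By the theorem quoted above, $\tilde F(z)=az+b$. So $F$ multiplies the flat metric of $S$ by $|a|$. The closed curves $\sigma|_\T$ and $F\circ\sigma|_\T=\sigma\circ f$ have the same positive length. Hence $|a|=1$.

\emph{Step 3: the iterates extend to a fixed annulus.} Write $D(x,r)$ for the disc of radius $r$ around $x\in\T$. Choose $r$ so small that all these discs lie in $A$, and that on them $f$ is holomorphic with values in $A$, $f'\ne0$, and $F\circ\sigma=\sigma\circ f$.

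Each $x_0\in\T$ is the center of a circle of radius less than $r/2$ on which $\sigma$ omits the value $\sigma(x_0)$. By compactness of $\T$, there is therefore $\eta>0$ with the following property: if a connected set $Y\subset A$ contains a point $x\in\T$ and $\operatorname{diam}\sigma(Y)<\eta$, then $Y\subset D(x,r)$.

Choose $0<r'\le r$ with $\operatorname{diam}\sigma(D(x,r'))<\eta$ for all $x\in\T$. Suppose that $f^j(D(x,r'))\subset D(f^j(x),r)$ for $j<n$. Then $f^n$ is defined on $D(x,r')$, and $\sigma\circ f^n=F^n\circ\sigma$ there. By Step 2, the property above applies to $Y=f^n(D(x,r'))$. Thus, by induction,
\[
f^n(D(x,r'))\subset D(f^n(x),r)\qquad(n\ge0,\ x\in\T).
\]

\emph{Step 4: linearization.} Lift $f$ to $\R$, and let $\theta$ be the rotation number of the lift. The periodic functions $f^n(z)-z-n\theta$ are bounded by $1$ on $\R$. By Step 3, they are uniformly bounded on $\{|\operatorname{Im}z|<r'\}$. The derivatives $(f^n)'$ have no zeros in this strip and have mean $1$ on $\T$. By the theorems of Montel and Hurwitz, $\inf_n\min_\R(f^n)'>0$. Let $G$ be a locally uniform limit point of $\frac1n\sum_{j<n}(f^j-j\theta)$. Then $G$ is analytic, $G(z+1)=G(z)+1$, and on $\R$ we have $G'>0$ and $G\circ f=G+\theta$.
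\end{proof}

\subsection{Remarks on the complex case}

Since $\A(X)\subset\E(X)$, Theorem \ref{thm:entropy} and the implication (2)$\Rightarrow$(1) of Theorem \ref{thm:char} apply to spaces of holomorphic functions. We close with two examples which delimit them.

\begin{remark}
The subexponential rate cannot be improved, even for Hilbert spaces of entire functions containing all polynomials. With the data of \eqref{eq:skew}, put
\[
g(z):=\sum_jb_jz^{q_j},\qquad F(z,w):=\big(e^{2\pi i\theta}z,\ e^{g(z)}w\big)\quad\text{on }\C^2.
\]
As before, $\sum_{l<n}g(e^{2\pi il\theta}z)=o(n)$ locally uniformly. Lemma \ref{lem:construct}, applied to the monomials in $E=\A(\C^2)$, gives such a space on which $C_F$ is bounded. At the point $(e^{2\pi ix},0)$ of the invariant circle, $\|\dd F^n\|\ge e^{S_n(x)}$. Since $S_n$ has mean zero,
\[
\max S_{n_j}\ge\tfrac12\|S_{n_j}\|_{L^1}\ge n_jb_j/8\ge n_j\varepsilon_{n_j}/8.
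\]
Here $\varepsilon_n$ may tend to $0$ arbitrarily slowly. In particular, Theorem \ref{thm:analytic} fails without bounded orbits.
\end{remark}

\begin{remark}
A subexponential holomorphic map need not act boundedly on any immersive space of holomorphic functions. Let $X=(\C\setminus\{0\})\times\C$ and $f(z,w)=(2z,w^2)$. This map is subexponential, because $K\cap f^{-n}(L)$ is empty for large $n$. Suppose that $C_f$ is bounded on $V\subset\A(X)$, and let $h=\sum a_{jk}z^jw^k\in V$. Cauchy's estimate for $h\circ f^n$ on $\{|z|=1,\ |w|=2\}$ gives $|a_{jk}|\,2^{jn+k2^n}\le C\|C_f^n\|$. Hence $a_{jk}=0$ for $k\ge1$, and $h$ does not depend on $w$.
\end{remark}

\end{document}
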